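\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\vmo}{\mathrm{VMO}}
\newcommand{\property}[1]{\smallskip\noindent\emph{Property} #1.\ }

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rearrangements on VMO]{Boundedness and continuity of rearrangements on VMO: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burchard, Dafni, and Gibara proved that the decreasing rearrangement preserves vanishing mean oscillation and, under suitable conditions, is continuous in BMO at points of VMO. We deduce both results from one short lemma on truncations, for general bases of shapes and for domains of finite or infinite measure. For cubes we add a direct argument that gives explicit bounds.
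\end{abstract}

\maketitle

\section{{\bf Introduction}}

The decreasing rearrangement $f\mapsto f^*$ is a contraction in $L^1$, so on that space its boundedness and its continuity are a single fact. On BMO they come apart. The inequality
\begin{equation}\label{eq-bds}
\|f^*\|_{\bmo}\le C_n\|f\|_{\bmo},
\end{equation}
for functions on a cube or rearrangeable functions on $\R^n$, goes back to Bennett, DeVore, and Sharpley~\cite{bds}; see \cite{kl,ko,bdg1} for the constants. Yet the map is discontinuous, as Burchard, Dafni, and Gibara showed in \cite[Example 3.2]{bdg}. They also found that it behaves well on Sarason's space VMO~\cite{sar}.

\begin{introtheorem}[Boundedness, \cite{bdg}]\label{introbound}
For every cube $Q_0\subset\R^n$, the decreasing rearrangement maps $\vmo(Q_0)$ into $\vmo(0,|Q_0|)$.
\end{introtheorem}

\begin{introtheorem}[Continuity, \cite{bdg}]\label{introcont}
Suppose that $f\in\vmo(Q_0)$, and that $f_k\in\bmo(Q_0)$ satisfy $\|f_k-f\|_{\bmo}\to0$ and $\fint_{Q_0}f_k\to\fint_{Q_0}f$. Then $\|f_k^*-f^*\|_{\bmo}\to0$.
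\end{introtheorem}

We give a shorter proof of these theorems and of their general versions, \cite[Theorems 4.1, 4.8, and 4.10]{bdg}, which are Theorems~\ref{thm-bound}, \ref{thm-L1}, and~\ref{thm-infinite} below.

The original proof works on the half-line. It shows that $f^*$ is continuous, estimates its oscillation near the origin, and applies a criterion for monotone functions to lie in VMO. Convergence is then obtained from a theorem of P\'olya and two further lemmas, each of which sorts intervals into three classes.

We treat all short intervals alike, and $f_k$ together with $f$. The oscillation of $f_k^*$ on an interval $J_k$ is controlled by the truncation of $f_k$ between the extreme values of $f_k^*$ on $J_k$. Outside a set of measure at most $|J_k|$, this truncation takes only two values. As $|J_k|\to0$, a subsequence therefore converges to a two-valued function in VMO, which must be constant. This is Lemma~\ref{lem-main}, and each theorem follows from it in a few lines. Neither the continuity of $f^*$ nor uniform convergence is needed.

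The ingredients have precedents. Applying Eq.~\eqref{eq-bds} to a truncation, separating small shapes from large ones, and playing a two-valued truncation against a density condition are all ideas from \cite{bdg}. Slavin and Zatitskii~\cite{sz} truncate at the two levels determined by an interval in their proof that, in one dimension, rearrangement does not increase the quadratic modulus of mean oscillation. Property V2 below is an elementary case of the compactness criterion of Brezis and Nirenberg~\cite{bn}. What we add is the passage to the limit in the levels and the functions simultaneously.

As in \cite{bdg}, the bound \eqref{eq-bds} is a hypothesis of the general theorems. So that nothing is left to the literature in the case of cubes, Section~\ref{sec-cubes} proves it in a localized form, which also yields explicit rates in Theorems~\ref{introbound} and~\ref{introcont}. A reader who accepts Eq.~\eqref{eq-bds} can skip that section.

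\section{{\bf Preliminaries}}

\subsection{Rearrangements}
Let $f$ be a real-valued measurable function on a domain $\Omega\subset\R^n$, and put $\mu_f(\alpha)=|\{|f|>\alpha\}|$. We call $f$ \emph{rearrangeable} if $\mu_f(\alpha)\to0$ as $\alpha\to\infty$, and then set
$$
f^*(s)=\inf\{\alpha\ge0:\mu_f(\alpha)\le s\},\qquad 0<s<|\Omega|.
$$
The first three properties below are standard.

\property{R1} \emph{(Equimeasurability.)} $\mu_{f^*}=\mu_f$.

\property{R2} \emph{(Contraction.)} For integrable $f$ and $g$,
$$
\|f^*-g^*\|_{L^1}=\int_0^\infty|\mu_f-\mu_g|\le\|f-g\|_{L^1}.
$$

\property{R3} \emph{(Truncation.)} For $0\le\alpha\le\beta\le\infty$ and $0\le y<\infty$, let
$$
T_{\alpha,\beta}(y)=\min\{y,\beta\}-\min\{y,\alpha\}.
$$
This is nondecreasing and $1$-Lipschitz in $y$, continuous in $(\alpha,\beta)$, and lies between $0$ and $y$. If $f\ge0$ is rearrangeable, then $(T_{\alpha,\beta}\circ f)^*=T_{\alpha,\beta}\circ f^*$.

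\property{R4} Let $f\ge0$ be rearrangeable, and let $\alpha$ and $\beta$ be the infimum and supremum of $f^*$ on a bounded interval $J=(a,b)\subset(0,|\Omega|)$. Then
$$
|\{\alpha<f<\beta\}|\le|J|.
$$
Indeed, if $\alpha<\alpha'<\beta'<\beta$, then $a\le\mu_f(\beta')\le\mu_f(\alpha')\le b$, so $|\{\alpha'<f\le\beta'\}|\le b-a$.

\subsection{Mean oscillation}
Following \cite{bdg}, a \emph{basis} $\cS$ is a cover of $\Omega$ by open subsets of finite positive measure, called \emph{shapes}. For $f$ integrable on every shape, write
$$
f_S=\fint_S f,\qquad \cO(f,S)=\fint_S|f-f_S|,\qquad \|f\|_{\bmo_\cS}=\sup_{S\in\cS}\cO(f,S).
$$
The space $\bmo_\cS(\Omega)$ consists of the functions for which this seminorm is finite; we do not identify functions that differ by a constant. The subscript is dropped for the basis of all open axis-parallel cubes in $\Omega$. In particular, a function in $\bmo(0,|\Omega|)$ is integrable on every bounded subinterval.

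Mean oscillation is subadditive, ignores additive constants, and is at most $\ell$ for a function with values in an interval of length $\ell$. We use two more facts.

\property{O1} $\cO(f,S)\le2\fint_S|f-\gamma|$ for every constant $\gamma$, by the triangle inequality.

\property{O2} $\cO(T\circ f,S)\le2\cO(f,S)$ if $T$ is $1$-Lipschitz. (Take $\gamma=T(f_S)$ in Property O1.)

\subsection{Vanishing mean oscillation}
Let $\omega(f,\delta)$ be the supremum of $\cO(f,S)$ over the shapes with $|S|\le\delta$.

\begin{definition}
A function $f\in\bmo_\cS(\Omega)$ belongs to $\vmo_\cS(\Omega)$ if $\omega(f,\delta)\to0$ as $\delta\to0$. A sequence $\{f_k\}$ in $\bmo_\cS(\Omega)$ is \emph{asymptotically VMO} if
$$
\lim_{\delta\to0}\,\limsup_{k\to\infty}\,\omega(f_k,\delta)=0.
$$
\end{definition}

\property{V1} A sequence that converges in $\bmo_\cS$ to a function in $\vmo_\cS$ is asymptotically VMO. Subsequences and differences of asymptotically VMO sequences are asymptotically VMO. By Property O2, so is $\{T_k\circ f_k\}$, whenever $\{f_k\}$ is and each $T_k$ is $1$-Lipschitz.

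\property{V2} If $\{h_k\}$ is asymptotically VMO and $\|h_k-\gamma\|_{L^1}\to0$ for some constant $\gamma$, then $\|h_k\|_{\bmo_\cS}\to0$. To see this, apply Property O1 to the shapes with $|S|>\delta$ to get
\begin{equation}\label{eq-split}
\|h_k\|_{\bmo_\cS}\le\omega(h_k,\delta)+\frac2\delta\|h_k-\gamma\|_{L^1},
\end{equation}
and let first $k\to\infty$ and then $\delta\to0$.

\section{{\bf Two examples}}

The first example explains the density condition of the next section. The second shows why we avoid uniform convergence.

\begin{example}
If $0<|E|<|\Omega|<\infty$, then $\chi_E^*=\chi_{(0,|E|)}$ has oscillation $\frac12$ on all small intervals centred at $|E|$. Thus rearrangement can preserve VMO only if $\chi_E\notin\vmo_\cS(\Omega)$.
\end{example}

\begin{example}
On $(0,1)$, the functions $f_k(x)=\bigl(1+\frac1k\log(1-x)\bigr)_+$ converge to $f\equiv1$ in BMO and in $L^1$. But $f_k^*=f_k$ vanishes near $1$, so the rearrangements do not converge uniformly on any interval $[\delta,1)$. Uniform convergence up to the right endpoint is used in the proof of Lemma 4.7 in the January 2022 version of \cite{bdg}. That approach therefore needs a further argument at this endpoint when $|\Omega|<\infty$.
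\end{example}

\section{{\bf Rearrangements on VMO}}

\subsection{Boundedness}
In this subsection and the next, $\cS$ is a basis in $\Omega$ that satisfies two conditions.

\smallskip\noindent{\bf BMO bound:} There is a constant $c$ such that, for all rearrangeable $f\in\bmo_\cS(\Omega)$, we have $f^*\in\bmo(0,|\Omega|)$ and $\|f^*\|_\bmo\le c\|f\|_{\bmo_\cS}$.

\smallskip\noindent{\bf Density condition:} If $E\subset\Omega$ and $\Omega\setminus E$ both have positive measure, then $\chi_E\notin\vmo_\cS(\Omega)$.

\smallskip
Note that $\cO(\chi_E,S)=2\rho(1-\rho)$ with $\rho=|E\cap S|/|S|$. Hence these are the hypotheses of \cite[Theorem 4.1]{bdg}, except that we do not need the lower bound on $\limsup_{|S|\to0}\rho(1-\rho)$ to be uniform in $E$.

\begin{theorem}\label{thm-bound}
If $f\in\vmo_\cS(\Omega)$ is rearrangeable, then $f^*\in\vmo(0,|\Omega|)$.
\end{theorem}

The following lemma does the work for this theorem and for those on continuity.

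\begin{lemma}\label{lem-main}
Suppose that $\{f_k\}$ is an asymptotically VMO sequence of integrable functions, converging in $L^1(\Omega)$ to $f\in\vmo_\cS(\Omega)$. Then $\{f_k^*\}$ is asymptotically VMO on $(0,|\Omega|)$.
\end{lemma}

\begin{proof}
Taking absolute values preserves the hypotheses, so assume $f_k,f\ge0$. If the conclusion fails, then along a subsequence there are intervals $J_k$ with $|J_k|\to0$ and $\cO(f_k^*,J_k)\ge\varepsilon>0$. Let $\alpha_k$ and $\beta_k$ be the infimum and supremum of $f_k^*$ on $J_k$, and put $g_k=T_{\alpha_k,\beta_k}\circ f_k$. By Property R3, $g_k^*=f_k^*-\alpha_k$ on $J_k$, so the BMO bound gives
\begin{equation}\label{eq-lower}
\varepsilon\le\cO(g_k^*,J_k)\le c\|g_k\|_{\bmo_\cS}.
\end{equation}

Pass to a further subsequence along which $f_k\to f$ almost everywhere, and $\alpha_k\to\alpha$, $\beta_k\to\beta$ in $[0,\infty]$. Put $g=T_{\alpha,\beta}\circ f$. By dominated convergence, with majorant $f$,
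$$
\|g_k-g\|_{L^1}\le\|f_k-f\|_{L^1}+\|T_{\alpha_k,\beta_k}\circ f-T_{\alpha,\beta}\circ f\|_{L^1}\to0.
$$
By Fatou's lemma and Property R4,
$$
|\{\alpha<f<\beta\}|\le\liminf_{k\to\infty}|\{\alpha_k<f_k<\beta_k\}|\le\lim_{k\to\infty}|J_k|=0.
$$
Thus $g$ is almost everywhere a multiple of the indicator function of $\{f\ge\beta\}$. Since $g\in\vmo_\cS(\Omega)$ by Property O2, the density condition forces $g$ to be constant almost everywhere. Properties V1 and V2 now give $\|g_k\|_{\bmo_\cS}\to0$, contradicting Eq.~\eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
If $f$ is integrable, apply the lemma to the constant sequence $f_k=f$.

In general, assume $f\ge0$ and fix $\lambda>L:=\inf f^*$. The rearrangement of $(f-\lambda)_+$ is $(f^*-\lambda)_+$. It vanishes outside a bounded interval, on which $f^*$ is integrable by the BMO bound. Hence
\begin{equation}\label{eq-top}
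(f-\lambda)_+\in L^1(\Omega)\cap\vmo_\cS(\Omega),
\end{equation}
and so $(f^*-\lambda)_+\in\vmo(0,|\Omega|)$. The remainder $f^*-(f^*-\lambda)_+$ takes values in $[L,\lambda]$, which gives $\lim_{\delta\to0}\omega(f^*,\delta)\le\lambda-L$. Let $\lambda\downarrow L$.
\end{proof}

\subsection{Continuity}
We begin with integrable functions, on a domain of finite or infinite measure.

\begin{theorem}\label{thm-L1}
Let $f_k\in\bmo_\cS(\Omega)$ and $f\in\vmo_\cS(\Omega)$ be integrable. If $f_k\to f$ both in $\bmo_\cS(\Omega)$ and in $L^1(\Omega)$, then $f_k^*\to f^*$ in $\bmo(0,|\Omega|)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-main}, Theorem~\ref{thm-bound}, and Property V1, the sequence $\{f_k^*-f^*\}$ is asymptotically VMO. It tends to zero in $L^1$ by Property R2, and hence in BMO by Property V2.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{introbound} and~\ref{introcont}]
Let $\Omega$ be $Q_0$ or $\R^n$, with the basis of cubes. The BMO bound is Eq.~\eqref{eq-bds}. If $E$ and $\Omega\setminus E$ have positive measure, then for each small $r$ the Lebesgue density theorem gives a cube of side $r$ that is mostly in $E$ and another that is mostly outside $E$. Sliding one to the other, we meet a cube $Q$ of side $r$ with $\cO(\chi_E,Q)=\frac12$. So the density condition holds.

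Theorem~\ref{introbound}, and its analogue for rearrangeable functions on $\R^n$, are now cases of Theorem~\ref{thm-bound}. Theorem~\ref{introcont} follows from Theorem~\ref{thm-L1}, since
\[
\fint_{Q_0}|f_k-f|\le\|f_k-f\|_\bmo+\bigl|(f_k)_{Q_0}-f_{Q_0}\bigr|\to0.\qedhere
\]
\end{proof}

The result for monotone sequences on infinite domains reduces to the integrable case.

\begin{theorem}\label{thm-infinite}
Let $|\Omega|=\infty$, let $f_k\in\bmo_\cS(\Omega)$ and $f\in\vmo_\cS(\Omega)$ be rearrangeable, and put $L=\inf f^*$. Suppose that $0\le f_k\uparrow f$ pointwise, $\|f_k-f\|_{\bmo_\cS}\to0$, and $\|(L-f_k^*)_+\|_\bmo\to0$. Then $f_k^*\to f^*$ in $\bmo(\R_+)$.
\end{theorem}

\begin{proof}
Fix $\lambda>L$. By Eq.~\eqref{eq-top} and dominated convergence, $(f_k-\lambda)_+\to(f-\lambda)_+$ in $L^1$. Properties V1 and V2, applied to the difference, show that this convergence also holds in $\bmo_\cS$. By Theorem~\ref{thm-L1}, $(f_k^*-\lambda)_+\to(f^*-\lambda)_+$ in BMO.

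For every real $y$, the number $y-(y-\lambda)_++(L-y)_+$ lies in $[L,\lambda]$. As $(L-f^*)_+=0$, it follows that
$$
\|f_k^*-f^*\|_\bmo\le\|(f_k^*-\lambda)_+-(f^*-\lambda)_+\|_\bmo+\|(L-f_k^*)_+\|_\bmo+2(\lambda-L).
$$
Let $k\to\infty$ and then $\lambda\downarrow L$.
\end{proof}

\subsection{Explicit bounds for cubes}\label{sec-cubes}
The last result does not depend on the preceding two subsections. It compares the moduli of oscillation of $f^*$ and $f$ in every dimension; for the sharp quadratic inequality on an interval, see \cite{sz}. The stopping argument in Case 2 is essentially that of \cite{bds}. A connectedness argument allows us to start it at the scale of $J$.

\begin{theorem}\label{thm-modulus}
Let $\Omega$ be a cube or $\R^n$, and let $f\in\bmo(\Omega)$ be rearrangeable. Then $f^*\in\bmo(0,|\Omega|)$, and
\begin{equation}\label{eq-modulus}
\omega(f^*,\delta)\le12\cdot2^n\,\omega(f,3\cdot2^n\delta)\qquad\text{for all }\delta>0.
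\end{equation}
\end{theorem}

\begin{proof}
Fix a bounded interval $J=(a,b)\subset(0,|\Omega|)$. By Property O2, it suffices to show for $f\ge0$ that $f^*\in L^1(J)$ and
$$
\cO(f^*,J)\le6\cdot2^nM,\qquad\text{where }M=\omega(f,3\cdot2^n|J|).
$$
If $|\Omega|<3|J|$, then $\cO(f^*,J)\le\frac2{|J|}\int_\Omega|f-f_\Omega|\le6M$ by Properties O1 and R1. Otherwise, tile $\Omega$ by congruent cubes of measure $v$, where $3|J|\le v\le3\cdot2^n|J|$. Let $\alpha$ and $\beta$ be as in Property R4. We may assume $\alpha<\beta$. Put $A=\{f\le\alpha\}$ and $B=\{f\ge\beta\}$.

Call a set \emph{thick} in a cube $Q$ if it occupies at least a third of $Q$. For $|Q|\le v$ we have $\fint_Q(f_Q-f)_+=\fint_Q(f-f_Q)_+\le M/2$. Therefore
\begin{equation}\label{eq-thick}
\begin{aligned}
A\text{ thick in }Q&\ \Longrightarrow\ f_Q\le\alpha+\tfrac32M\ \Longrightarrow\ \fint_Q(f-\alpha)_+\le2M,\\
B\text{ thick in }Q&\ \Longrightarrow\ f_Q\ge\beta-\tfrac32M\ \Longrightarrow\ \fint_Q(\beta-f)_+\le2M.
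\end{aligned}
\end{equation}
By Property R4, at least one of $A$ and $B$ is thick in each cube of measure $v$ in $\Omega$. The centres of these cubes form a connected set, and thickness is a closed condition on the centre. So one of three cases occurs.

\smallskip\noindent\emph{Case 1: both sets are thick in some cube of measure $v$.} Then $\cO(f^*,J)\le\beta-\alpha\le3M$ by Eq.~\eqref{eq-thick}.

\smallskip\noindent\emph{Case 2: $A$ is thick in every cube of measure $v$.} Subdivide the tiles dyadically, stopping at a cube as soon as $A$ fails to be thick in one of its $2^n$ children. The stopping cubes $Q_i$ are disjoint, $A$ is thick in each, and $|Q_i|\le\frac32\cdot2^n|Q_i\setminus A|$. By the Lebesgue density theorem they cover almost all of $\Omega\setminus A$, a set of measure at most $b$. Hence, by Eq.~\eqref{eq-thick},
$$
\int_0^b(f^*-\alpha)=\int_\Omega(f-\alpha)_+\le2M\sum_i|Q_i|\le3\cdot2^nMb.
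$$
Since $f^*$ decreases, $\cO(f^*,J)\le2\fint_J(f^*-\alpha)\le2\fint_0^b(f^*-\alpha)\le6\cdot2^nM$.

\smallskip\noindent\emph{Case 3: $B$ is thick in every cube of measure $v$.} Here $\beta<\infty$, and $\Omega$ is a cube because $|B|\le\mu_f(\alpha)\le b$. As $|\Omega\setminus B|\le|\Omega|-a$, the same stopping argument with $B$ in place of $A$ gives
\[
\cO(f^*,J)\le2\fint_J(\beta-f^*)\le2\fint_a^{|\Omega|}(\beta-f^*)\le6\cdot2^nM.\qedhere
\]
\end{proof}

Letting $\delta\to\infty$ in Eq.~\eqref{eq-modulus} gives Eq.~\eqref{eq-bds}, and letting $\delta\to0$ gives Theorem~\ref{introbound} again. Finally, combine Eq.~\eqref{eq-modulus} with Eq.~\eqref{eq-split} and Property R2. With $C=12\cdot2^n$, we obtain
$$
\|f^*-g^*\|_\bmo\le C\|f-g\|_\bmo+2C\,\omega(f,C\delta)+\frac2\delta\|f-g\|_{L^1}
$$
for all $f,g\in\bmo(Q_0)$ and $\delta>0$, which is a quantitative form of Theorem~\ref{introcont}.

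\end{document}
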